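\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\gamma}
\newcommand{\Mp}{M_{Pl}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Warped Hybrid Inflation down to the TeV Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a five-dimensional model of hybrid inflation that is technically natural, without supersymmetry, for Hubble scales as low as $10^{-11}$ GeV. This corresponds to a vacuum energy of $(6.5\ \mathrm{TeV})^4$. Earlier models with untuned inflaton and waterfall masses and a generic initial inflaton value reach $H\sim10^{6}$ GeV. The inflaton is a Wilson line and the waterfall field is the radion of the \emph{same} Randall-Sundrum throat. The inflaton decay constant and the cutoff on its loops are then small during inflation and grow as the vacuum energy is released. The IR brane tension is detuned by about five percent, whatever the value of $H$. We obtain the slow-roll evolution in closed form, show that the spectrum is red along the whole inflationary valley, and bound the tunneling rate up to the last tenth of an e-folding. The model needs a weak gauge coupling, which is radiatively stable but, with the minimal field content, violates the magnetic weak gravity conjecture.
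\end{abstract}

\maketitle

\section{Introduction}

No measurement yet fixes the energy scale of inflation \cite{inflation}. A low scale would dilute relics that form late, suppress axion isocurvature, and perhaps bring the responsible fields within experimental reach. It is also where tuning is hardest to avoid. Hybrid inflation \cite{Linde} is a good starting point, because it stores the vacuum energy in a waterfall field and uses the inflaton only as a clock. Even so, waterfall loops make its usual forms problematic near the TeV scale \cite{Lyth}.

A short estimate shows the difficulty. Let the inflaton be a pseudo Nambu-Goldstone boson (PNGB) $\Pi=f\theta$, with a potential of height $v_0$ on top of a vacuum energy $V_0=3H^2\Mp^2$. At a generic angle, the slow-roll parameter is $|\eta|\sim v_0/(H^2f^2)$ and the scalar amplitude is $\sqrt{A_s}\sim H/(2\pi|\eta|f)$. The data then require roughly
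\begin{equation}
f\sim10^6H,\qquad v_0\sim(300\,H)^4,\qquad
\frac{V_0}{f^4}\sim\left(\frac{4\times10^6\GeV}{H}\right)^2 .
\end{equation}
For $H=10^{-11}$ GeV, a field with a decay constant of some 10 keV must release a TeV-scale energy density. The field to which it couples must not disturb its potential by more than $(\text{few eV})^4$.

We call a model natural if it meets three requirements:
\begin{itemize}
\item Every parameter, including those of the waterfall sector, is at least as large as its radiative corrections. The 4D cosmological constant is the usual exception.
\item Local gauge-invariant quantities stay below the local cutoff, from the start of inflation until the waterfall reaches its vacuum.
\item A sizable fraction of the range of $\theta$ provides acceptable initial values.
\end{itemize}

Radiatively stable hybrid models with a PNGB inflaton go back to Refs.~\cite{pseudo}. Sundrum and Wells \cite{SW} took the waterfall to be the radion of a warped throat and placed a Wilson-line inflaton in a second throat. Their model has $H\approx10^{11}$ GeV. They found that lower scales appear to need an unnaturally small detuning of the IR brane tension, and suggested supersymmetry as the remedy. To our knowledge, the lowest scale reached naturally without supersymmetry is $H\sim10^6$--$10^7$ GeV, in the twin-symmetric model of Deshpande, Kumar and Sundrum \cite{Twin}.

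Models that go lower give up one of the requirements. The closest to ours is that of Gong and Jeong \cite{GJ}, who use a negative waterfall quartic to separate $V_0$ from the scale of the trigger. We use the same idea. Their waterfall is elementary, however, and its small mass is left to supersymmetry or anthropic selection. The model of Ref.~\cite{BFF} has a similar hierarchy problem once $f\ll\Mp$. The low-scale models of Refs.~\cite{RG,NTY} start very close to a hilltop.

Here we place the Wilson line and the radion in a \emph{single} Randall-Sundrum (RS1) throat \cite{RS}. These two moduli were paired for hybrid inflation in a flat extra dimension in Ref.~\cite{FLT}. Warping adds a scaling symmetry, which makes the inflationary dynamics independent of $H$ when expressed in Hubble units. As a result, all three requirements can be met for
\begin{equation}
10^{-11}\GeV\lesssim H\lesssim10^{5}\GeV
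\label{eq:range}
\end{equation}
with essentially one value of the brane detuning. The lower end is seventeen orders of magnitude below that of Ref.~\cite{Twin}. We stop there because the Kaluza-Klein (KK) states of the final vacuum begin to approach collider energies. Naturalness does not set this limit.

Section \ref{sec:strategy} explains the mechanism in 4D language, and Section \ref{sec:model} gives the 5D model. Section \ref{sec:two} studies the two-field potential and the fall to the true vacuum. Tunneling is bounded in Section \ref{sec:tunnel}. In Section \ref{sec:one} we solve the slow-roll evolution and show that the data can be fitted at any $H$. Section \ref{sec:corr} treats corrections, Section \ref{sec:sample} gives numbers, and Section \ref{sec:disc} discusses what remains unexplained.

\section{A Single Composite Sector}
\label{sec:strategy}

Consider a large-$N$ conformal field theory with a global $U(1)$, in which both conformal invariance and the $U(1)$ are spontaneously broken. The light composites are a dilaton $\chi$ and an angle $\theta$. Scale invariance requires
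\begin{equation}
f=\beta\chi ,
\end{equation}
where $\beta$ is a pure number. Now add $j\,{\cal O}+\mathrm{h.c.}$ to the Lagrangian, with ${\cal O}$ a charged operator of dimension $d=4-\e$. A small $j$ is protected by the $U(1)$. Treating $j$ as a spurion gives
\begin{equation}
V=V_0+\chi^4\left(-F_0+F_1\,\mathrm{Re}\,z-F_2|z|^2+\dots\right),
\qquad z\propto j\,e^{i\theta}\chi^{-\e}.
\label{eq:spurion}
\end{equation}
This potential has three useful properties.

First, the terms compete only at $\chi_0\sim j^{1/\e}$. They can form a metastable minimum there, which a change of $\theta$ can destroy. All resonance masses are proportional to $\chi$, so loops are also cut off at this low scale.

Second, if $F_0>0$ the potential falls like $-\chi^4$ for $\chi\gg\chi_0$. A nearly marginal deformation can stop the fall at any $\chi_1$. The energy released is set by $\chi_1$ and has no relation to $\chi_0$. The inflaton sector survives this release because its own compositeness scale rises with $\chi$.

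Third, the cutoff-sensitive term of second order in the source, $|j|^2\Lambda_{UV}^{2d-4}$, is a constant. Suppose instead that the inflaton belonged to another sector and acted by changing $|j|$. This term would then be an inflaton potential, larger than the desired one by $(\Lambda_{UV}/\chi_0)^{2d-4}$. Taking $d<2$ would not help, since the singlet ${\cal O}^\dagger{\cal O}$ would become relevant. This is the reason for using one sector.

The masses of $\theta$ and $\chi$ come from the same terms, so their ratio is of order $1/\beta$. Slow roll with a heavy waterfall therefore needs $\beta\gg1$.

In the dual description, $\chi$ is the RS1 radion \cite{holo} and $\theta$ is the Wilson line of a bulk gauge field \cite{CNP}. Large $\beta$ means a weak gauge coupling, and ${\cal O}$ is a charged bulk scalar with negative mass-squared.

\section{The 5D Model}
\label{sec:model}

\subsection{The Throat and Its Moduli}

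The background is a slice of $AdS_5$,
\begin{equation}
ds^2=e^{-2ky}g_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad 0\le y\le\ell,\qquad \w\equiv e^{-k\ell}.
\end{equation}
We integrate once over the interval and normalize the Einstein term as $M^3{\cal R}^{(5)}/2$. The tuned brane tensions are then $\pm T_{RS}$, with $T_{RS}=3M^3k$. We write the IR tension as $-T_{RS}-\tau_T$. The Standard Model lives on the IR brane. From here on $k=1$, except where it is displayed.

The bulk contains a $U(1)$ gauge field with kinetic term $-F_{MN}^2/4g_5^2$, and two complex scalars $\Sigma$ and $\Phi$ of charges 1 and 2. We impose $A_\mu=0$ on both branes, so brane couplings need not conserve charge. The angle $\theta=\int_0^\ell A_5\,dy$ is then a physical modulus.

In the gauge $A_5=0$, a slowly varying $\theta$ appears as the boundary value $A_\mu(\ell)=-\partial_\mu\theta$. Maxwell's equation gives $\partial_yA_\mu\propto e^{2y}$. The resulting Lagrangian is
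\begin{equation}
\frac{(\partial\theta)^2}{2g_5^2\int_0^\ell e^{2y}dy}\simeq\frac{\w^2}{g_5^2}(\partial\theta)^2 .
\end{equation}
Adding the standard radion action \cite{radion}, we obtain
\begin{equation}
\frac{{\cal L}}{\sqrt{-g}}=\frac12\left(\Mp^2-\frac{\chi^2}{6}\right){\cal R}
+\frac12(\partial\chi)^2+\frac12\beta^2\chi^2(\partial\theta)^2-V,
\label{eq:L}
\end{equation}
where ${\cal R}=12H^2$ in de Sitter space and
\begin{equation}
\Mp^2=\frac{M^3}{2},\qquad \chi=\sqrt{3M^3}\,\w,\qquad \beta^2=\frac{2}{3g_5^2M^3}.
\label{eq:beta}
\end{equation}

\subsection{The Scalar That Couples the Moduli}

We give $\Sigma$ the bulk mass $m_\Sigma^2=-\e(4-\e)$, with $0<\e\le1$, and the brane potentials
\begin{equation}
V_{UV}=\mu_0|\Sigma|^2-2j\,\mathrm{Re}\,\Sigma,\qquad
V_{IR}=\mu_1|\Sigma|^2+2J\,\mathrm{Re}\,\Sigma .
\end{equation}
The phases of $j$ and $J$ can be absorbed in $\Sigma$ and $\theta$, so both are positive. Only $j$ is small. It is convenient to define
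\begin{equation}
d=4-\e,\qquad \nu=4-2\e,\qquad p=\mu_0-\e,\qquad q=\mu_1+d .
\end{equation}

Write $\Sigma=\sigma(y)\exp(i\int_0^yA_5)$. The 4D energy density of this field is
\begin{align}
E={}&\int_0^\ell dy\,e^{-4y}\left(|\sigma'|^2+m_\Sigma^2|\sigma|^2\right)
+\left[\mu_0|\sigma|^2-2j\,\mathrm{Re}\,\sigma\right]_{0}\nonumber\\
&+\w^4\left[\mu_1|\sigma|^2+2J\,\mathrm{Re}(e^{i\theta}\sigma)\right]_{\ell}.
\label{eq:E}
\end{align}
The bulk solution is $\sigma=C_1e^{\e y}+C_2e^{dy}$. The boundary conditions are $-\sigma'+\mu_0\sigma=j$ at $y=0$ and $\sigma'+\mu_1\sigma=-Je^{-i\theta}$ at $y=\ell$, that is,
\begin{equation}
pC_1+(p-\nu)C_2=j,\qquad (q-\nu)\w^\nu C_1+qC_2=-Je^{-i\theta}\w^d .
\end{equation}
With ${\cal D}=pq-(p-\nu)(q-\nu)\w^\nu$, they give
\begin{align}
{\cal D}\,\sigma(0)&=[q-(q-\nu)\w^\nu]\,j-\nu Je^{-i\theta}\w^d,\nonumber\\
{\cal D}\,\sigma(\ell)&=\nu j\,\w^{-\e}-[p-(p-\nu)\w^\nu]\,Je^{-i\theta}.
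\label{eq:sigma}
\end{align}
On shell, $E$ equals half of its terms linear in $\sigma$. Hence
\begin{equation}
E=-\frac{j^2}{p}-\frac{\nu(\nu-q)j^2}{p\,{\cal D}}\w^\nu
+\frac{2\nu jJ}{{\cal D}}\w^d\cos\theta
-\frac{[p-(p-\nu)\w^\nu]J^2}{{\cal D}}\w^4 .
\label{eq:Eexact}
\end{equation}
The first term is the constant anticipated in Section \ref{sec:strategy}. A term like the second was used to stabilize the radion in Ref.~\cite{relevant}. Terms like the third are familiar from warped axion models \cite{CGN}.

We choose brane masses in the open range
\begin{equation}
p>0,\qquad 0<q<\nu ,
\label{eq:window}
\end{equation}
so that the $\w^\nu$ term is negative. This introduces no 4D tachyon. To see it, take the positive bulk solution $h=e^{\e y}+\w^{\nu/2}e^{dy}$ and integrate by parts. The quadratic part of Eq.~(\ref{eq:E}) becomes
\begin{equation}
\int_0^\ell dy\,e^{-4y}h^2\left|(\sigma/h)'\right|^2
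+(p-c)|\sigma(0)|^2+\w^4(q-c)|\sigma(\ell)|^2,
\end{equation}
with $c=\nu\w^{\nu/2}/(1+\w^{\nu/2})$. This is positive for small $\w$. The KK masses of $\Sigma$ are $x_nk\w$, where the $x_n$ are the positive roots of the Bessel-function equation $xJ_{\nu/2+1}(x)=qJ_{\nu/2}(x)$. For $q$ of order one, none of these modes is light.

\subsection{The Scalar That Sets the True Vacuum}

The field $\Phi$ is a Goldberger-Wise scalar \cite{GW} with $m_\Phi^2=(\G/2)(4+\G/2)$ and $0<\G\ll1$. Large brane masses fix it to $\Phi_0$ in the UV and $\Phi_1$ in the IR. The same calculation with $\e\to-\G/2$ gives
\begin{equation}
V_\Phi=(4+\G)\,\w^4\left|\Phi_0\w^{\G/2}-\Phi_1e^{-2i\theta}\right|^2 ,
\label{eq:VPhi}
\end{equation}
up to shifts of the two brane tensions. We set $\Phi_1=0$ until we discuss the decay of the inflaton in Section \ref{sec:sample}.

\section{The 4D $\theta$--$\chi$ Effective Field Theory}
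\label{sec:two}

Dropping relative corrections of order $\w^\nu$, the potential in Eq.~(\ref{eq:L}) is
\begin{equation}
V=V_0-a\,\w^\nu+b\,\w^d\cos\theta-\tau\,\w^4+\kappa\,\w^{4+\G},
\label{eq:V}
\end{equation}
where
\begin{equation}
a=\frac{\nu(\nu-q)j^2}{p^2q},\quad b=\frac{2\nu jJ}{pq},\quad
\tau=\tau_T+\frac{J^2}{q},\quad \kappa=(4+\G)\Phi_0^2 .
\end{equation}
We take $\tau>0$, and call $\delta\equiv\tau/T_{RS}$ the detuning. The constant $V_0$ is controlled by the UV tension.

\subsection{The Radion Potential at Fixed $\theta$}

The last two terms of Eq.~(\ref{eq:V}) have a minimum at $\w_1$. Tuning the cosmological constant to vanish there gives
\begin{equation}
\w_1^\G=\frac{4\tau}{(4+\G)\kappa},\qquad
V_0=\frac{\G\,\tau}{4+\G}\,\w_1^4=3H^2\Mp^2 .
\label{eq:V0}
\end{equation}
Thus $H$ can be lowered at fixed $\tau$, by lowering $\w_1$.

These two terms contribute $-4\tau[1-(\w/\w_1)^\G]\w^4$ to $\w\,\partial_\w V$. We define $\w_0\ll\w_1$ and $\tau_0$ by
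\begin{equation}
\nu a\,\w_0^{-2\e}=4\tau_0,\qquad \tau_0=\tau\left[1-(\w_0/\w_1)^\G\right].
\label{eq:w0}
\end{equation}
The regions near $\w_0$ and $\w_1$ can be treated separately under two conditions.
\begin{itemize}
\item The running of the quartic near $\w_0$ is negligible if
\begin{equation}
\G\,(\w_0/\w_1)^\G\,\tau/\tau_0\ll1 .
\label{eq:c1}
\end{equation}
\item The terms generated by $\Sigma$ hardly move $\w_1$ if
\begin{equation}
2B\,(\w_0/\w_1)^\e/\G\ll1 ,
\label{eq:c2}
\end{equation}
where $B$ is the order-one number defined in Eq.~(\ref{eq:B}) below.
\end{itemize}
In terms of $x=\w/\w_0=\chi/\chi_0$, the potential near $\w_0$ is then
\begin{equation}
V=V_0+\lambda\chi_0^4\left(-\frac{x^\nu}{\nu}+\frac{2B\cos\theta}{d}\,x^d-\frac{x^4}{4}\right),
\label{eq:Vx}
\end{equation}
with
\begin{equation}
\lambda=\frac{4\tau_0}{9M^6},\qquad
B=\frac{d\,b\,\w_0^{-\e}}{8\tau_0}=\frac{d\,J}{2\sqrt{q(\nu-q)\tau_0}} .
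\label{eq:B}
\end{equation}
The small source $j$ has dropped out of $B$. It sets the overall scale $\chi_0$ and does not affect the shape.

Differentiating, we find
\begin{equation}
\partial_\chi V=-2\lambda\chi^3x^{-\e}\left[\cosh(\e\ln x)-B\cos\theta\right].
\label{eq:force}
\end{equation}
We require $B>1$ and define $\cos\theta_c=1/B$. For $|\theta|<\theta_c$ there is a local minimum at $\chi_-$ and a barrier at $\chi_+$, where
\begin{equation}
\chi_\pm=\chi_0\,e^{\pm u/\e},\qquad \cosh u=B\cos\theta,\qquad u>0 .
\label{eq:valley}
\end{equation}
With $w\equiv e^{2u}$, the radion mass and the energy in this valley are
\begin{equation}
m_\chi^2=\e(w-1)\lambda\chi_-^2,\qquad
U\equiv V-V_0=-\frac{\e}{d}\left(\frac{w}{\nu}-\frac14\right)\lambda\chi_-^4<0 .
\label{eq:mass}
\end{equation}
Since $\lambda\chi^2\simeq4\delta\,(k\w)^2$, the radion is lighter than the KK modes when $\delta$ is small.

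The $\cos\theta$ term pushes $\theta$ away from zero. At $\theta_c$ the minimum and the barrier merge, and the radion is released. The same term therefore drives the slow roll and ends it.

\subsection{The Fall to the True Vacuum}

At the lowest scale, $\w$ must grow by twelve orders of magnitude. We now check that the effective theory holds on the way.

The expansion parameter of the radion action is the velocity $v$ of the IR brane in the conformal coordinate $1/k\w$. By Eq.~(\ref{eq:beta}), $v^2=\dot\chi^2/(T_{RS}\,\w^4)$. The total energy density starts below $V_0$, because $U<0$ and the slow-roll kinetic energy is much smaller than $|U|$. It can only decrease in an expanding universe. Therefore
\begin{equation}
\frac{\dot\chi^2}{2}\le V_0-V\le\w^4\left[\tau+4\tau_0\left(\frac{x^{-2\e}}{\nu}-\frac{2B\cos\theta}{d}\,x^{-\e}\right)\right].
\end{equation}
The round bracket is not positive for $x\ge1$, provided $B\cos\theta\ge d/2\nu$. This holds because $d/2\nu\le3/4$, while $B\cos\theta$ stays close to one. Indeed, the fall lasts a fraction of an e-folding (Section \ref{sec:end}), and the force exerted on $\theta$ during it adds a displacement of only $\beta^{-2}\int dx\,x^{d-5}\sim1/(\e\beta^2)$. We conclude that
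\begin{equation}
v^2\le2\delta ,
\label{eq:speed}
\end{equation}
however far the brane travels.

Inhomogeneities also stay small, by an argument known from conformal rolling \cite{Rubakov}. For $x\gg1$ the solution is $\chi=\sqrt{2/\lambda}/(t_*-t)$. A mode of momentum $P$ obeys
\begin{equation}
\delta\ddot\chi+P^2\delta\chi-\frac{6}{(t_*-t)^2}\,\delta\chi=0 ,
\end{equation}
and grows from its vacuum value to $|\delta\chi|=3/[\sqrt{2P}\,P^2(t_*-t)^2]$. This is proportional to $\dot\chi$, so it is a local shift of $t_*$. Summing over modes gives
\begin{equation}
\langle(\nabla t_*)^2\rangle\simeq\frac{9\lambda}{8\pi^2}\ln\frac{\w_1}{\w_0}.
\label{eq:grad}
\end{equation}
When this is small, each region follows a slightly boosted copy of the homogeneous solution.

At $\w_1$ the radion has mass $m_1$, and it decays to a minimally coupled Higgs doublet at the rate $\Gamma_\chi$ \cite{radion}, where
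\begin{equation}
m_1^2=4\G\delta\,(k\w_1)^2,\qquad \Gamma_\chi\simeq\frac{m_1^3}{8\pi\chi_1^2}.
\end{equation}
In all our examples $\Gamma_\chi\gg H$. The temperature reached is then at most $T_{RH}=(30V_0/\pi^2g_*)^{1/4}$.

\section{Tunneling out of the Valley}
\label{sec:tunnel}

The valley is metastable, and its barrier shrinks as $\theta\to\theta_c$. We need a bound on the bounce action $S_B$ \cite{Coleman} that covers this approach. For $m_\chi\gg H$ we may use the flat-space bounce. We may also hold $\theta$ fixed, since its response to a bubble is of order $1/\beta^2$. The method is to compare $V$ with a pure quartic, as in Ref.~\cite{ST}.

Equation (\ref{eq:force}) factorizes as
\begin{equation}
-\partial_\chi V=\lambda\chi^3\left[1-(\chi_-/\chi)^\e\right]\left[1-(\chi_+/\chi)^\e\right].
\end{equation}
The running of the quartic only weakens this force at large $\chi$. Put $\varphi=\chi-\chi_-$ and $s=\chi_+/\chi_-=w^{1/\e}$. For $0\le t\le1$ and $\e\le1$ we have $0\le1-t^\e\le1-t$. So for $\chi\ge\chi_+$,
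\begin{equation}
-\partial_\chi V\le\lambda\varphi^3\left(1+\frac{\chi_-}{\varphi}\right)
\left(1-\frac{(s-1)\chi_-}{\varphi}\right)\le\bar\lambda\,\varphi^3 .
\end{equation}
Maximizing the quadratic in $1/\varphi$ gives $\bar\lambda=\lambda$ for $s\ge2$ and $\bar\lambda=\lambda s^2/[4(s-1)]$ for $s\le2$. For $\chi\le\chi_+$ the potential is never below $V(\chi_-)$. Hence, for all $\chi$,
\begin{equation}
\Delta V\equiv V(\chi)-V(\chi_-)\ge-\bar\lambda\varphi^4/4 .
\end{equation}

Let $\varphi$ be any bounce, and write ${\cal K}=\int d^4x\,(\partial\varphi)^2$. Stationarity of the action under a rescaling of the coordinates gives $\int d^4x\,\Delta V=-{\cal K}/4$, so that $S_B={\cal K}/4$. The sharp Sobolev inequality in four dimensions \cite{Sobolev} states that $\int d^4x\,\varphi^4\le3{\cal K}^2/32\pi^2$. Together these imply ${\cal K}\le3\bar\lambda{\cal K}^2/32\pi^2$, and therefore
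\begin{equation}
S_B\ \ge\ \frac{8\pi^2}{3\lambda}\times
\begin{cases}1,& s\ge2,\\ 4(s-1)/s^2,& 1<s\le2 .\end{cases}
\label{eq:SB}
\end{equation}
The bound contains neither $H$ nor $\w_1$. It is strong because $\lambda\simeq\frac43\delta\,k^3/M^3$ is small whenever the 5D gravity theory is weakly coupled.

\section{The 4D Inflaton Effective Field Theory}
\label{sec:one}

\subsection{Integrating Out the Radion}

For $m_\chi\gg H$ we set $\chi=\chi_-(\theta)$, and take $\theta>0$. This neglects the Hubble-induced mass $2H^2$ and the turning of the trajectory at the rate $\Omega=\beta\dot\theta$. Turning changes the inverse squared sound speed by $4\Omega^2/m_\chi^2$ \cite{turn}. We therefore require
\begin{equation}
H\ll m_\chi,\qquad 4\Omega^2\ll m_\chi^2 .
\label{eq:heavy}
\end{equation}
Up to corrections of order $1/\beta^2$, the canonical inflaton obeys $d\Pi=\beta\chi_-d\theta$. The slope along the valley is $dU/d\theta=-(2B/d)\lambda\chi_0^4x^d\sin\theta$, with $x=e^{-u/\e}$. The slow-roll equation $3H\dot\Pi=-dU/d\Pi$ then reads
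\begin{equation}
\frac{\dot\theta}{H}=K\,x^{d-2}\sin\theta,\qquad
K\equiv\frac{2B}{3d}\,\frac{\lambda\chi_0^2}{\beta^2H^2}.
\label{eq:K}
\end{equation}
Since $|U|\ll V_0$, we can treat $H$ as constant.

Let $w_h$ be the value of $w$ at the hilltop $\theta=0$. Equation (\ref{eq:valley}) gives
\begin{equation}
B\sin\theta\,d\theta=-\sinh u\,du,\qquad
B^2\sin^2\theta=\frac{(w_h-w)(w-1/w_h)}{4w}.
\end{equation}
The number $N$ of e-foldings remaining before $\theta_c$ is therefore given by
\begin{equation}
KN=I(w)\equiv B\int_1^w\frac{t^{1/\e-1}(t-1)\,dt}{(w_h-t)(t-1/w_h)} .
\label{eq:I}
\end{equation}
The scalar amplitude is
\begin{equation}
\sqrt{A_s}=\frac{H^2}{2\pi\dot\Pi}=\frac{H}{2\pi K\beta\chi_0\,x^{d-1}\sin\theta}.
\label{eq:As}
\end{equation}
Its logarithmic derivative, with $d\ln x/d\theta=B\sin\theta/(\e\sinh u)$, gives the tilt:
\begin{equation}
1-n_s=K\,G(w),\qquad
G(w)\equiv2x^{d-2}\left[\cos\theta+\frac{(d-1)B\sin^2\theta}{\e\sinh u}\right].
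\label{eq:G}
\end{equation}
Both terms in $G$ are positive, because $\cos\theta>1/B$. The spectrum is red everywhere in the valley.

\subsection{Fitting the Data at Any Scale}
\label{sec:fit}

The measured amplitude is $A_s=2.1\times10^{-9}$. The tilt is $n_s=0.965\pm0.004$ from Planck, and $0.974\pm0.003$ when ACT, lensing and baryon acoustic data are included \cite{data}. For prompt reheating with $g_*=106.75$, entropy conservation places the pivot scale $0.05\ \mathrm{Mpc}^{-1}$ at
\begin{equation}
N_*=26.56+\ln(T_{RH}/\mathrm{TeV}).
\label{eq:Nstar}
\end{equation}

Eliminating $K$ between Eqs.~(\ref{eq:I}) and (\ref{eq:G}) leaves one equation for the position $w_*$ at horizon exit,
\begin{equation}
I(w_*)\,G(w_*)=(1-n_s)N_* .
\label{eq:match}
\end{equation}
It always has a solution. As $w\to1$, we have $I\propto(w-1)^2$ and $G\propto1/(w-1)$, so the product tends to zero. As $w\to w_h$, $I$ diverges while $G$ has a positive limit. By continuity the product takes every positive value.

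The remaining quantities follow in turn from Eqs.~(\ref{eq:I}), (\ref{eq:As}) and (\ref{eq:K}):
\begin{equation}
K=\frac{I(w_*)}{N_*},\quad
\frac{\beta\chi_0}{H}=\frac{x_*^{1-d}}{2\pi\sqrt{A_s}\,K\sin\theta_*},\quad
\frac{\lambda\chi_0^4}{H^4}=\frac{3dK}{2B}\left(\frac{\beta\chi_0}{H}\right)^2 .
\label{eq:fit}
\end{equation}
This is our central result. At fixed $\e$, $B$ and $\lambda$, the data determine $\beta$ and $\chi_0/H$, and $H$ enters only through the logarithm $N_*$. To realize a chosen $H$, one picks $\G$ from Eq.~(\ref{eq:V0}), $j$ from Eq.~(\ref{eq:w0}) and $g_5$ from Eq.~(\ref{eq:beta}). As the scale is lowered,
\begin{equation}
j\propto(H/\Mp)^\e,\qquad \G\propto\frac{1}{\ln(\Mp/H)},\qquad
\delta,\ g_5\approx\text{constant}.
\label{eq:scaling}
\end{equation}
Only $j$ and $\G$ decrease, and Section \ref{sec:corr} shows that each is protected by a symmetry.

\subsection{The End of Inflation}
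\label{sec:end}

Measure time from the moment when $\theta=\theta_c$, and put $m_0^2=\lambda\chi_0^2$. Near this point Eqs.~(\ref{eq:force}) and (\ref{eq:K}) give
\begin{equation}
\ddot x=m_0^2\left[\e^2(x-1)^2+2BK\sin^2\theta_c\,Ht\right].
\end{equation}
We rescale with $t=t_e\hat t$ and $x-1=Y/(\e m_0t_e)^2$, where
\begin{equation}
Ht_e=\left[2BK\e^2\sin^2\theta_c\,(m_0/H)^4\right]^{-1/5}.
\label{eq:te}
\end{equation}
Hubble friction, which we dropped, is a small correction if $Ht_e\ll1$. The result is the first Painlev\'e equation, $Y''=Y^2+\hat t$, which has no parameters.

The radion follows the valley $Y=-\sqrt{-\hat t}$ until $\hat t\sim-1$. The solution with this early behavior has its first pole at $\hat t=6^{1/5}\times2.384\approx3.4$ \cite{JK}. Once $x-1$ is of order one, the rest of the fall takes a time $\int d\chi/\dot\chi$. This integral converges at large $\chi$ and is of order $1/m_0$. Inflation thus ends within a few $t_e$ of $\theta_c$.

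Radion fluctuations on CMB scales have by then decayed as $e^{-3N_*/2}$. The exit time on those scales depends on $\theta$ alone, so the curvature perturbation is conserved through the waterfall.

\section{Classical and Quantum Corrections}
\label{sec:corr}

Two properties of the 5D theory restrict the corrections to Eq.~(\ref{eq:V}) at every order in perturbation theory.

The first is gauge invariance. A constant rephasing of the charged fields moves $\theta$ entirely into the UV sources, or entirely into the IR ones. Any $\theta$-dependent term must therefore connect the two branes. It is finite once local subdivergences have been subtracted.

The second is the isometry $y\to y+c$, $x^\mu\to e^{c}x^\mu$, which moves the IR brane without changing its action. The brane can sense its position only through the volume factor $\w^4$, through the profiles that reach it from the UV, and through round trips to the UV brane. It follows, as in Ref.~\cite{holo}, that
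\begin{equation}
V=\text{constant}+\w^4\,F\!\left(j\,e^{i\theta}\w^{-\e},\ \Phi_0e^{2i\theta}\w^{\G/2},\ \mathrm{c.c.}\right)+\dots
\label{eq:F}
\end{equation}
The function $F$ does not depend on $H$. The dots include round trips, which are suppressed by $\w^\nu$ or $\w^2$, and curvature terms, which are suppressed by $(H/k\w)^2$. Explicit one-loop potentials in RS1 have this form \cite{Casimir}. A heavy bulk field, dual to an operator of dimension $\Delta>4$, adds to $F$ an argument of size $\w^{\Delta-4}$, which is negligible.

In particular, loops generate neither a radion mass set by the UV cutoff nor an $\w$-independent potential for $\theta$. They renormalize the 5D parameters and supply higher terms in $F$. We estimate these effects by dimensional analysis with a 5D cutoff $\Lambda\sim M$, the choice made in Ref.~\cite{SW}.
\begin{itemize}
\item At $j=0$, the bulk and the UV brane are invariant under rephasing $\Sigma$ alone. By locality, the breaking on the IR brane cannot renormalize a UV coupling. So $j$ is renormalized multiplicatively. The same argument protects $\Phi_1$.
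\item As $\G,g_5\to0$, the bulk gains a shift symmetry for $\Phi$. Gauge loops give $\delta m_\Phi^2\sim g_5^2\Lambda^3/16\pi^2$, which is negligible.
\item Corrections to $1/g_5^2$ are at most of order $\Lambda/16\pi^2$, so a weak gauge coupling is stable.
\item The parameters $\e$, $p$, $q$ and $J$ are of order one.
\item The detuning has no symmetry to protect it. It is natural if
\begin{equation}
\Lambda^4/16\pi^2\lesssim\tau .
\label{eq:nat}
\end{equation}
By Eq.~(\ref{eq:scaling}), this condition is the same at every $H$.
\end{itemize}

The largest corrections are classical. In the valley $|\sigma(\ell)|^2\sim\tau$, so higher terms in $F$ are suppressed by $|\sigma|^2/M^3={\cal O}(\delta)$. They arise from higher brane operators and from gravitational backreaction. The latter changes the local AdS curvature by
\begin{equation}
\frac{\Delta k}{k}=\frac{|\sigma'|^2-m_\Sigma^2|\sigma|^2}{12M^3},
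\label{eq:back}
\end{equation}
which is largest near the IR brane.

Small corrections of this kind cannot remove the mechanism. At the endpoint of the valley, both $\partial_\chi^3V$ and $\partial_\theta\partial_\chi V$ are nonzero. By the implicit function theorem, the endpoint survives and merely moves. The values in Eq.~(\ref{eq:fit}) change by a relative amount ${\cal O}(\delta)$.

Finally, $f=\beta\chi$ exceeds the warped-down cutoff. This differs from Ref.~\cite{Twin}, where field values lie below their cutoffs. As for any Wilson line \cite{pseudo}, it does not endanger the effective theory, because local operators see only $F_{\mu5}$. The energy in this field strength is $\dot\Pi^2/2\sim K\tau\w^4$, far below $(\Lambda\w)^4$.

\section{Sample Parameters}
\label{sec:sample}

At every scale we take, in units of $k=6.6\times10^{17}$ GeV,
\begin{equation}
M=3,\quad \e=\tfrac12,\quad p=1,\quad q=\tfrac32,\quad J=\tfrac{15}{7},\quad
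\tau_0=4,\quad \w_1^\G=0.05 .
\end{equation}
The last condition means $\Phi_0^2\approx20$. The fractions are chosen only to simplify the arithmetic. These values give
\begin{equation}
\chi=9k\w,\quad \lambda=2.44\times10^{-3},\quad B=\tfrac54,\quad w_h=4,\quad
\theta_c=0.64,\quad j=\tfrac43\sqrt{\w_0}.
\end{equation}
The lightest KK mass is $m_{KK}=2.46\,k\w$. Along the valley, $x=1/w$, $s=w^2$ and $\sin^2\theta=(4-w)(4w-1)/25w$. The two functions of Section \ref{sec:one} are elementary:
\begin{align}
I(w)&=4\ln\frac{3}{4-w}-\frac1{16}\ln\frac{4w-1}{3}-\frac54(w-1),\nonumber\\
G(w)&=\frac1{w^2}\left(\frac{69-16w}{5}+\frac{9}{w-1}\right).
\end{align}
The running of the spectral index is $\alpha_s=K^2G'/I'$, and the tensor-to-scalar ratio is $r=2H^2/(\pi^2A_s\Mp^2)$. Equations (\ref{eq:sigma}) and (\ref{eq:back}) give $\Delta k/k=0.044\,w+0.006$ at the IR brane.

Tables \ref{tab:par} and \ref{tab:obs} evaluate these formulas at three scales. As $w_*$ runs from $3/2$ to $2$, the product $IG$ runs from $0.87$ to $1.31$. Every $H$ in the range (\ref{eq:range}) can therefore be fitted with $n_s\approx0.97$ and $w_*$ in this interval. Table \ref{tab:checks} lists the quantities that we have assumed to be small. The backreaction implies an uncertainty of ten to twenty percent in the fitted parameters, which can be reduced by raising $M/k$.

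\begin{table}[h]
\centering
\begin{tabular}{||c||c|c|c||}
\hline
$H$ (GeV) & $10^{-11}$ & $10^{-3}$ & $10^{5}$\\
\hline
$\delta$ & 0.053 & 0.053 & 0.056\\
$\G$ & 0.095 & 0.133 & 0.222\\
$j/k^{5/2}$ & $1.0\times10^{-13}$ & $1.1\times10^{-9}$ & $1.1\times10^{-5}$\\
$g_5\sqrt{k}$ & $0.91\times10^{-4}$ & $1.13\times10^{-4}$ & $1.26\times10^{-4}$\\
\hline
$w_*$ & 1.5 & 1.75 & 2\\
$I(w_*)$ & 0.0724 & 0.170 & 0.319\\
$G(w_*)$ & 12.0 & 6.60 & 4.10\\
$K$ & $2.63\times10^{-3}$ & $4.62\times10^{-3}$ & $6.94\times10^{-3}$\\
$\beta$ & 1720 & 1390 & 1240\\
$k\w_0/H$ & 407 & 437 & 478\\
$k\w_1$ (GeV) & $1.16\times10^{4}$ & $1.06\times10^{8}$ & $9.3\times10^{11}$\\
\hline
\end{tabular}
\caption{5D parameters (top) and derived 4D quantities (bottom).}
\label{tab:par}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{||c||c|c|c||}
\hline
$H$ (GeV) & $10^{-11}$ & $10^{-3}$ & $10^{5}$\\
\hline
$V_0^{1/4}$ (GeV) & $6.5\times10^{3}$ & $6.5\times10^{7}$ & $6.5\times10^{11}$\\
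$T_{RH}$ (GeV) & $2.7\times10^{3}$ & $2.7\times10^{7}$ & $2.7\times10^{11}$\\
$m_1$ (GeV) & $1.6\times10^{3}$ & $1.8\times10^{7}$ & $2.1\times10^{11}$\\
$N_*$ & 27.5 & 36.8 & 46.0\\
$n_s$ & 0.968 & 0.970 & 0.972\\
$\alpha_s$ & $-7.7\times10^{-4}$ & $-6.1\times10^{-4}$ & $-4.8\times10^{-4}$\\
$r$ & $2\times10^{-51}$ & $2\times10^{-35}$ & $2\times10^{-19}$\\
\hline
\end{tabular}
\caption{Cosmological quantities for prompt reheating. $A_s$ and $n_s$ are fitted.}
\label{tab:obs}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{||l|c|c|c||}
\hline
Requirement & Equation & Quantity & Largest value\\
\hline
Radion below the KK scale & \ref{eq:mass} & $m_\chi^2/m_{KK}^2$ & 0.02\\
Slowly running quartic & \ref{eq:c1} & left-hand side & 0.03\\
Separated minima & \ref{eq:c2} & left-hand side & 0.08\\
Slow brane & \ref{eq:speed} & $v^2$ & 0.11\\
Smooth fall & \ref{eq:grad} & $\langle(\nabla t_*)^2\rangle$ & 0.008\\
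Heavy waterfall & \ref{eq:heavy} & $H/m_\chi$ & 0.02\\
Gentle turning & \ref{eq:heavy} & $4\Omega^2/m_\chi^2$ & 0.002\\
Prompt exit & \ref{eq:te} & $Ht_e$ & 0.07\\
Natural detuning & \ref{eq:nat} & $M^4/16\pi^2\tau$ & 0.12\\
Small backreaction & \ref{eq:back} & $\Delta k/k$ & 0.09\\
\hline
\end{tabular}
\caption{Control parameters, maximized over the three sample points. Those that vary along the valley are evaluated at $w_*$. At the hilltop, $\Delta k/k=0.18$.}
\label{tab:checks}
\end{table}

\subparagraph{Initial conditions.} The largest observable scales leave the horizon about six e-foldings before the pivot. At that time $\theta$ is between $0.55$ and $0.61$. Any smaller initial $|\theta|$ gives the same predictions, and such values cover at least 17\% of the circle.

\subparagraph{Tunneling.} At horizon exit $s>2$, so Eq.~(\ref{eq:SB}) gives $S_B>10^4$. Near the end, $KN\simeq\frac{5}{18}(w-1)^2$. The radion stops following the valley at $N=Ht_e$, where $w-1>0.025$ and $S_B\gtrsim2\times10^3$. Our universe then comprises at most about $e^{156}$ Hubble volumes. Even with a prefactor as large as $S_B^2\chi_0^4$ in the decay rate, the expected number of bubbles is below $e^{-1700}$.

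\subparagraph{Inflaton decay.} In the true vacuum, Eq.~(\ref{eq:V}) gives $m_\Pi^2=3KH^2(\w_1/\w_0)^{3/2}$. At the lowest scale $m_\Pi$ is only 2 MeV, which is uncomfortably light for nucleosynthesis. A small $\Phi_1$ cures this. For $|\Phi_1|=10^{-2}$, Eq.~(\ref{eq:VPhi}) gives $m_\Pi\approx0.06\,k\w_1/\beta\gtrsim0.4$ GeV. It changes the inflationary slope by less than one percent, and its effect on $\w_1$ is undone by a one percent change in $\Phi_0$.

The inflaton can decay through a brane operator such as $F_{\mu5}\,\bar\psi\gamma^\mu\gamma_5\psi/(g_5\Lambda^{3/2})$. This couples $\partial_\mu\Pi$ to the axial current with strength $1/\Lambda_\Pi$, where $\Lambda_\Pi\approx3.7\,k\w_1$. The width is $m_\Pi m_\psi^2/2\pi\Lambda_\Pi^2$. Muons alone then give a lifetime of about $10^{-12}$ s at the lowest scale and $10^{-4}$ s at the highest.

The inflaton can dominate the energy density before it decays. With these lifetimes, we estimate that $N_*$ falls by about one at the lowest scale and by about ten at the highest. Section \ref{sec:fit} applies to any $N_*$, so the only consequence is a somewhat smaller $w_*$.

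\section{Discussion}
\label{sec:disc}

An RS1 throat with one gauge field and two bulk scalars supports hybrid inflation across the whole range (\ref{eq:range}). This answers the question left open in Ref.~\cite{SW}: a radion waterfall can work at low scales without supersymmetry. The detuning is about 5\% of the RS1 tension throughout, compared with about $2\times10^{-4}$ at the high-scale point of that paper. With the other couplings fixed, the valley exists for $0<\tau_0<6.25\,k^4$, a window of 8\% of $T_{RS}$. At the bottom of the range, the waterfall field is a 1.6 TeV radion with the usual couplings to the Standard Model.

Two features are radiatively stable but unexplained. The first is the relation $\w_0\approx(20\text{--}40)\,\w_1^2$ between independent scales, which the observed tilt requires. It is our version of the condition $m_\Pi^2\sim\eta H^2$ found in other PNGB hybrid models. No cancellation is involved, and a factor of two in $\w_0/H$ changes $1-n_s$ by only about half. However, $\w_1$ depends exponentially on $1/\G$. At the lowest scale, and at fixed $j$, this latitude is a range of about two percent in $\G$.

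The second is the weak gauge coupling, which accounts for the smallness of $A_s$. The magnetic weak gravity conjecture \cite{WGC} would demand $\Lambda\lesssim g_5M^{3/2}\sim k/\beta$. The minimal model does not satisfy this, whereas the model of Ref.~\cite{SW} does. The conjecture concerns completion into quantum gravity, and a theory that obeys it can violate it after Higgsing \cite{Saraswat}. For example, take $n+1$ bulk $U(1)$ factors of coupling $g_0$, broken to one by scalars of charge $(1,-3)$ under neighboring factors. The last factor's unit charge then has the coupling $g_5^2=8g_0^2/(9^{n+1}-1)$. With $g_0^2k=1/2$ and $n=8$, this is the value we need. We have not analyzed that extension in detail.

We have assumed a smooth initial patch with the radion in its valley. We have also not treated preheating, or the remaining hierarchy between the Higgs mass and $k\w_1$.

Tensor modes are unobservable in this model, but the way the valley ends leaves a signature. Close to the endpoint $1-n_s\propto N^{-1/2}$, and our sample points have $\alpha_s\approx-(5\text{--}8)\times10^{-4}$. A hybrid model with a fixed decay constant and a cosine potential has positive running \cite{BFF}. A measurement at the level of a few times $10^{-4}$ would separate the two.

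\end{document}
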